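# Determinant Expressions for Hyperelliptic Functions by Differentiation along the Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ônishi's formula of Frobenius–Stickelberger type, for every genus and every number of points, including its sign. Of the sigma function we assume only the translational formula and Riemann's vanishing theorem. The required behaviour of its derivatives is obtained by differentiating the equation $\sigma=0$ along the curve. The formula of Kiepert type follows as a limit.

2020 *Mathematics subject classification*: 14H42, 14H45, 11G30.

## Introduction

For the Weierstrass functions $\sigma$, $x=\wp$ and $y=\frac12\wp'$, the identity of Frobenius and Stickelberger [5] can be written as

$$
(-1)^{(n-1)(n-2)/2}\,
\frac{\sigma(u^{(1)}+\cdots+u^{(n)})\prod_{i<j}\sigma(u^{(i)}-u^{(j)})}{\prod_i\sigma(u^{(i)})^n}
=\det\bigl(\mu_{j-1}(u^{(i)})\bigr)_{1\le i,j\le n},
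\tag{0.1}
$$

where $\mu_0,\mu_1,\ldots$ are the monomials $1,x,y,x^2,xy,\ldots$. When all the points come together it becomes Kiepert's formula [10] for $\sigma(nu)/\sigma(u)^{n^2}$.

Ônishi [15, Theorem 7.2] extended (0.1) to the curves $y^2=x^{2g+1}+\cdots$ of any genus $g$. The $u^{(i)}$ now range over the Abel image $\widetilde C\subset\mathbf C^g$ of the curve. Since $\sigma$ vanishes on the set $W_n$ of sums of $n<g$ such points, it has to be replaced on $W_n$ by the derivative

$$
\sigma_{\natural^n}=\partial_{n+1}\partial_{n+3}\partial_{n+5}\cdots\sigma ,
$$

in which the indices do not exceed $g$. With $\sigma_\sharp=\sigma_{\natural^1}$ and $\sigma_\flat=\sigma_{\natural^2}$, his formula reads

$$
c_n\,\frac{\sigma_{\natural^n}(u^{(1)}+\cdots+u^{(n)})\prod_{i<j}\sigma_\flat(u^{(i)}-u^{(j)})}{\prod_i\sigma_\sharp(u^{(i)})^n}
=\det\bigl(\mu_{j-1}(u^{(i)})\bigr)_{1\le i,j\le n}.
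\tag{0.2}
$$

Here $c_n=\pm1$, and the $\mu_j$ are $1,x,\ldots,x^g,y,x^{g+1},xy,\ldots$. The purpose of this paper is to prove (0.2) by elementary means (Theorem 4.1).

The difficulty of (0.2) lies in the expansion

$$
\sigma_{\natural^{n+1}}(u+v)=\pm\,\sigma_{\natural^n}(u)\,v_g^{\,g-n}+\cdots
\qquad(0\le n\le g,\ u\in W_n,\ v\to0\text{ in }\widetilde C).
\tag{0.3}
$$

Ônishi first proves it for the Schur–Weierstrass polynomial, by manipulating determinants. He then transfers it to $\sigma$ by the degeneration theorem of Buchstaber, Enolskii and Leykin [3], Riemann's singularity theorem and a comparison of weights.

Later work has extended the result to other curves. Nakayashiki [13] proved a formula like (0.2) for $(n,s)$-curves and at least $g$ points, with a modified prime form in place of $\sigma_\sharp$ and $\sigma_\flat$. Nakayashiki and Yori [14] obtained (0.3), expressed that prime form by derivatives of $\sigma$, and so recovered (0.2). Their proof rests on the combinatorics of Schur functions and on Sato's expansion of the KP tau function. Ayano and Nakayashiki [1] treated telescopic curves, and the recent identities of Hesketh [8] take [13] and [14] as their starting point. The proof below is confined to hyperelliptic curves. It needs no Schur functions, tau functions, prime form, singularity theorem or variation of the curve.

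The idea is the following. Because $\widetilde C=-\widetilde C$, a point $u\in W_n$ lies on the curve $v\mapsto u-w+v$ in $W_{n+2}$ for every $w\in\widetilde C$. The tangents to these curves at $u$ span $\mathbf C^g$. Hence *an identity valid on $W_{n+2}$ may be differentiated in every direction on $W_n$.* Starting from $\sigma=0$ on $W_{g-1}$, we use this three times. It gives the vanishing of the lower derivatives of $\sigma$, then the identity

$$
\sum_{j=1}^g z^{j-1}\,\partial_j\sigma_{\natural^{n+2}}(u)=\sigma_{\natural^n}(u)\prod_{i=1}^n\bigl(z-x(u^{(i)})\bigr)
\qquad(u=u^{(1)}+\cdots+u^{(n)},\ n<g),
\tag{0.4}
$$

and finally (0.3).

The identity (0.4) is itself known. It is the hyperelliptic case of the Jacobi inversion on strata of Matsutani and Previato [11], whose treatment uses Schur polynomials. For $n=g-1$ it goes back to Grant [6] and Jorgenson [9]. Differentiating $\sigma=0$ along the curve is also an old device; it is applied in particular genera in, for example, [4] and [7, §3.5]. Letting $v$ tend to $w$ in $\sigma(u-w+v)$ comes from the classical proof of Riemann's singularity theorem. The closing induction on $n$ is the usual one, as in [15]. What is new here, as far as I know, is the proof of (0.4) from the symmetry of second derivatives, and the deduction of (0.3) from (0.4).

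The signs $c_n$ printed in the arXiv text of [15] need correction. For instance, when $n=1$ the quotient and the determinant in (0.2) are both $1$, while Theorem 7.2(1) there has $c_1=(-1)^{g+1}$. We determine $c_n$ for all $n$ and $g$. For $n\ge g$ our value agrees with the value $(-1)^{(n-g-1)(n+g^2+2g)/2}$ that [7] quotes from Ônishi's errata.

## Convention

Subscripts of a vector $u\in\mathbf C^g$ denote its coordinates, and superscripts label different vectors. We write $\partial_j=\partial/\partial u_j$. Empty sums are $0$, empty products are $1$, and zeroes are counted with multiplicity. For $r\ge0$ we put $\varepsilon_r=(-1)^{r(r-1)/2}$, so that

$$
\varepsilon_r=(-1)^{r-1}\varepsilon_{r-1}\quad(r\ge1),\qquad \varepsilon_r=-\varepsilon_{r-2}\quad(r\ge2).
$$

## Contents

1. Hyperelliptic functions
2. Vanishing of derivatives of the sigma function
3. The special derivatives on the strata
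4. The Frobenius–Stickelberger type formula
5. The Kiepert type formula

## 1. Hyperelliptic Functions

This section fixes the notation and lists the classical facts that we use.

Let $f$ be a monic complex polynomial of degree $2g+1\ge3$ with distinct roots. Let $C$ be the compact Riemann surface of $y^2=f(x)$, and $\infty$ its point at infinity. Let $\Lambda\subset\mathbf C^g$ be the period lattice of the forms $\omega_j=x^{j-1}dx/2y$ $(1\le j\le g)$. We denote by $\widetilde C$ the set of all vectors

$$
v=\int_\infty^P(\omega_1,\ldots,\omega_g),
$$

for all $P\in C$ and all paths. It is a connected Riemann surface with $\widetilde C/\Lambda=C$, and $\Lambda$ is the fibre over $\infty$. We write $x(v)$, $y(v)$ for the coordinates of $P$. The involution $(x,y)\mapsto(x,-y)$ fixes $\infty$ and changes the sign of each $\omega_j$. Hence $-\widetilde C=\widetilde C$ and $x(-v)=x(v)$.

Let $W_n$ be the set of sums of $n$ points of $\widetilde C$. Then $\{0\}=W_0\subset W_1\subset\cdots$, and $W_g=\mathbf C^g$ by Jacobi's theorem.

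The divisor of $\omega_1$ is $(2g-2)\infty$. So $v_1$ is a local parameter at every point of $\widetilde C\setminus\Lambda$, and $t=v_g$ is a local parameter at $0$. From $2y=x^{g-1}dx/dt$ and $y^2=f(x)$ we get

$$
x(v)=t^{-2}(1+O(t)),\qquad y(v)=-t^{-2g-1}(1+O(t)).
\tag{1.1}
$$

For $z\in\mathbf C$ put

$$
D_z=\partial_1+z\,\partial_2+\cdots+z^{g-1}\partial_g .
$$

On $\widetilde C$ we have $dv_j=x^{j-1}dv_1=x^{j-g}dt$. Therefore, for an entire function $\varphi$ and $a\in\mathbf C^g$,

$$
\frac{d}{dv_1}\varphi(a+v)=(D_{x(v)}\varphi)(a+v)\quad(v\notin\Lambda),
\qquad
\frac{d}{dt}\varphi(a+v)\Big|_{v=0}=\partial_g\varphi(a).
\tag{1.2}
$$

Let $[\omega'\ \omega'']$ be the period matrix for a canonical homology basis. Let $\delta$ be the half-integral characteristic of the Riemann constant for the base point $\infty$. The sigma function is

$$
\sigma(u)=c\,e^{Q(u)}\,\vartheta[\delta]\bigl(\omega'^{-1}u;\ \omega'^{-1}\omega''\bigr).
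$$

Here $Q$ is a quadratic form built from periods of the second kind; our arguments are valid for any quadratic form. The constant $c\ne0$ is left arbitrary until (3.3).

**Proposition 1.1** (Riemann). *The function $\sigma$ is entire, is not identically zero, and has the following properties.*

(1) *For $\ell\in\Lambda$ we have $\sigma(u+\ell)=J_\ell(u)\sigma(u)$ with $J_\ell(u)=\chi(\ell)\exp L(u+\frac12\ell,\ell)$. Here $\chi(\ell)=\chi(-\ell)=\pm1$, and $L(u,\ell)$ is $\mathbf C$-linear in $u$ and additive in $\ell$.*

(2) *$\sigma$ vanishes on $W_{g-1}$.*

(3) *If $\sigma(a)\neq0$, then $v\mapsto\sigma(a+v)$ has exactly $g$ zeroes on $\widetilde C$ modulo $\Lambda$.*

Part (1) is the transformation law of $\vartheta[\delta]$ combined with the identity $Q(u+\ell)-Q(u)=2Q(u+\frac12\ell,\ell)$ for the polar form of $Q$. For (2) and (3) see [12, Chapter II, Theorem 3.1 and Corollary 3.6], and for $\delta$ see [12, Chapter IIIa, Theorem 5.3]. Nothing else about $\sigma$ will be assumed. We note that

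$$
J_\ell(a+v)=e^{L(a,\ell)}J_\ell(v),\qquad J_{-\ell}(a-v)=e^{-L(a,\ell)}J_\ell(v).
\tag{1.3}
$$

## 2. Vanishing of Derivatives of the Sigma Function

**Lemma 2.1.** *Let $n\ge0$. If an entire function $\varphi$ vanishes on $W_{n+2}$, then $\partial_1\varphi,\ldots,\partial_g\varphi$ vanish on $W_n$.*

*Proof.* Let $u\in W_n$ and $w\in\widetilde C\setminus\Lambda$. Then $\varphi(u-w+v)=0$ for all $v\in\widetilde C$. Differentiating at $v=w$ gives $(D_{x(w)}\varphi)(u)=0$. As $x(w)$ is an arbitrary complex number, all coefficients of the polynomial $(D_z\varphi)(u)$ are zero. ∎

**Definition 2.2.** For $n\ge0$ let $\natural^n=\{n+1,n+3,\ldots\}\cap\{1,\ldots,g\}$, and put

$$
s_n=\sigma_{\natural^n}=\Bigl(\prod_{i\in\natural^n}\partial_i\Bigr)\sigma,\qquad \sigma_\sharp=s_1,\qquad\sigma_\flat=s_2 .
$$

Thus $s_n=\sigma$ for $n\ge g$, and $s_n=\partial_{n+1}s_{n+2}$ for $n\le g-1$.

**Lemma 2.3.** *Let $n\geq0$ and $u\in W_n$.*

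(1) *All partial derivatives of $\sigma$ of order less than $|\natural^n|$ vanish at $u$. In particular $s_{n+2}(u)=0$ if $n\le g-1$.*

(2) *$s_n(u+\ell)=J_\ell(u)s_n(u)$ for all $\ell\in\Lambda$.*

(3) *The function $v\mapsto s_{n+1}(u+v)$ on $\widetilde C$ is either identically zero or has exactly $g$ zeroes modulo $\Lambda$.*

*Proof.* (1) The inequality $h<|\natural^n|$ means that $n+2h\le g-1$. In that case $\sigma$ vanishes on $W_{n+2h}$, and we apply 2.1 $h$ times.

(2) Apply $\prod_{i\in\natural^n}\partial_i$ to 1.1(1). By (1), every term in which $J_\ell$ is differentiated vanishes at $u$.

(3) Suppose the function is not identically zero. Choose $a$ with $\sigma(a)\ne0$, and put $q(v)=s_{n+1}(u+v)/\sigma(a+v)$. By (2) and (1.3), $q(v+\ell)=e^{L(u-a,\ell)}q(v)$. So $dq/q$ is a meromorphic differential on $C$. Its residues add up to zero, and the claim follows from 1.1(3). ∎

## 3. The Special Derivatives on the Strata

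We now prove (0.4) and (0.3), each by descending induction on $n$ in steps of two.

**Proposition 3.1.** *Let $0\le n\le g-1$ and $u=u^{(1)}+\cdots+u^{(n)}$ with $u^{(i)}\in\widetilde C\setminus\Lambda$. Put $x_i=x(u^{(i)})$ and $F(z)=\prod_{i=1}^n(z-x_i)$. Then*

$$
(D_zs_{n+2})(u)=s_n(u)F(z).
$$

*Proof.* Call the left side $P(z)$. Its coefficient of $z^n$ is $\partial_{n+1}s_{n+2}(u)=s_n(u)$. So it suffices to show that $P$ is a constant multiple of $F$.

Let first $n=g-1$ or $n=g-2$, so that $s_{n+2}=\sigma$. By continuity we may take the $x_i$ distinct. Differentiating $\sigma(u)=0$ with respect to $u^{(i)}$ gives $P(x_i)=0$. It remains to see that $\deg P\le n$, which is clear for $n=g-1$. For $n=g-2$, differentiating $\sigma(u+v)=0$ at $v=0$ gives $\partial_g\sigma(u)=0$ by (1.2), as required.

Now let $n\le g-3$. Apply the proposition to the $n+2$ points $u^{(1)},\ldots,u^{(n)},-w,v$, where $v,w\in\widetilde C\setminus\Lambda$:

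$$
(D_zs_{n+4})(u-w+v)=s_{n+2}(u-w+v)\,F(z)\,(z-x(w))(z-x(v)).
$$

Differentiate with respect to $v_1$ at $v=w$, and write $\zeta=x(w)$. Since $s_{n+2}(u)=0$ by 2.3(1), we obtain

$$
(D_\zeta D_zs_{n+4})(u)=P(\zeta)F(z)(z-\zeta)^2
$$

for all $z,\zeta\in\mathbf C$. The left side is symmetric in $z$ and $\zeta$. Hence $P(\zeta)F(z)=P(z)F(\zeta)$, and $P$ is a constant multiple of $F$. ∎

**Proposition 3.2.** *Let $n\ge0$, $u\in W_n$ and $r=\max(g-n,0)$. As $v\to0$ in $\widetilde C$,*

$$
s_{n+1}(u+v)=\varepsilon_r\,s_n(u)\,t^r+O(t^{r+1}),\qquad t=v_g .
$$

*Proof.* For $n\ge g$ this is the continuity of $\sigma$. For $n=g-1$ it follows from $\sigma(u)=0$ and (1.2).

Let $n\le g-2$. Consider the Taylor coefficients of $1,t,\ldots,t^{r-2}$ in

$$
s_{n+3}(u+v)-\varepsilon_{r-2}\,s_{n+2}(u)\,t^{r-2}.
$$

They are entire functions of $u\in\mathbf C^g$, and they vanish on $W_{n+2}$ by the case $n+2$. By 2.1 we may apply $\partial_{n+1}$ to them on $W_n$. This gives, for $u\in W_n$,

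$$
(\partial_{n+1}s_{n+3})(u+v)=\varepsilon_{r-2}\,s_n(u)\,t^{r-2}+O(t^{r-1}).
\tag{3.1}
$$

By continuity of Taylor coefficients, it is enough to prove the proposition for $u$ as in 3.1. Apply 3.1 to the $n+1$ points $u^{(1)},\ldots,u^{(n)},v$, and take the coefficient of $z^n$:

$$
(\partial_{n+1}s_{n+3})(u+v)=-\bigl(x_1+\cdots+x_n+x(v)\bigr)\,s_{n+1}(u+v).
\tag{3.2}
$$

The first factor on the right is $-t^{-2}(1+O(t))$, and $-\varepsilon_{r-2}=\varepsilon_r$. Comparing (3.1) with (3.2) finishes the proof. ∎

**Proposition 3.3.** *We have $s_0(0)\ne0$. The function $s_1=\sigma_\sharp$ has no zero on $\widetilde C\setminus\Lambda$.*

*Proof.* Suppose that $s_n$ vanishes on $W_n$ for some $n\le g-1$. Let $u=u^{(1)}+\cdots+u^{(n)}$, where the $u^{(i)}\in\widetilde C\setminus\Lambda$ are distinct modulo $\Lambda$. By 3.2, the function $v\mapsto s_{n+1}(u+v)$ vanishes to order at least $g-n+1$ at $0$. By 2.3(1) it also vanishes at each $v=-u^{(i)}$, because there $u+v\in W_{n-1}$. These are $g+1$ zeroes, so the function is identically zero by 2.3(3). By continuity $s_{n+1}$ vanishes on $W_{n+1}$.

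Thus $s_0(0)=0$ would force $s_g=\sigma$ to vanish on $W_g=\mathbf C^g$, which is false.

It now follows from 3.2 with $n=0$ that $s_1$ has a zero of order exactly $g$ at $v=0$. By 2.3(3) it has no other zero modulo $\Lambda$. ∎

From now on we fix the constant $c$ in $\sigma$ by

$$
s_0(0)=(\partial_1\partial_3\partial_5\cdots\sigma)(0)=1.
\tag{3.3}
$$

**Remark 3.4.** In [15], following Baker [2], $\sigma$ is normalized so that its term of lowest degree is $H=\det(u_{i+j-1})_{1\le i,j\le m}$, where $m=|\natural^0|=\lfloor (g+1)/2\rfloor$. This is the same as (3.3), because the monomial $u_1u_3\cdots u_{2m-1}$ has coefficient $1$ in $H$.

Baker's result on the lowest term is not used below, but it also follows from 3.1. With $u$ and $F$ as there and $k=|\natural^n|$, we have

$$
(D_{z_1}\cdots D_{z_k}\sigma)(u)=s_n(u)\prod_iF(z_i)\prod_{i<j}(z_i-z_j)^2 .
$$

For $k=1$ this is 3.1. For larger $k$, differentiate the case of $n+2$ points at $v=w$, as in the proof of 3.1, and then apply 3.1. On the other hand,

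$$
D_{z_1}\cdots D_{z_m}H=\sum_{\pi\in S_m}\det\bigl(z_{\pi(i)}^{\,i+j-2}\bigr)=\prod_{i<j}(z_i-z_j)^2 .
$$

So $\sigma$ and $H$ have the same derivatives of order $m$ at $0$. The lower derivatives of $\sigma$ vanish there by 2.3(1).

## 4. The Frobenius–Stickelberger Type Formula

Arrange the monomials $x^i$ and $x^iy$ by the order of their pole at $\infty$:

$$
\mu_0,\mu_1,\mu_2,\ldots\;=\;1,\ x,\ \ldots,\ x^g,\ y,\ x^{g+1},\ xy,\ x^{g+2},\ \ldots .
$$

They form a basis of the meromorphic functions on $C$ with no pole outside $\infty$. By (1.1),

$$
\mu_n(v)=(-1)^{d_n}t^{-d_n}(1+O(t)),\qquad d_n=n+\min(n,g).
\tag{4.1}
$$

**Theorem 4.1** (Ônishi). *Let $n\ge1$ and $u^{(1)},\ldots,u^{(n)}\in\widetilde C\setminus\Lambda$. Then*

$$
c_n\,\frac{\sigma_{\natural^n}(u^{(1)}+\cdots+u^{(n)})\prod_{i<j}\sigma_\flat(u^{(i)}-u^{(j)})}{\sigma_\sharp(u^{(1)})^n\cdots\sigma_\sharp(u^{(n)})^n}
=\det\bigl(\mu_{j-1}(u^{(i)})\bigr)_{1\le i,j\le n}.
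$$

(1) *For $n\le g$ the right side is the Vandermonde determinant of the $x(u^{(i)})$, and*

$$c_n=(-1)^{(n+g+1)\binom n2}.$$

(2) *For $n\ge g$ we have $\sigma_{\natural^n}=\sigma$, and*

$$c_n=(-1)^{(n-g+1)\binom g2+\binom{n-g}2}.$$

*Proof.* Write $R_n$ for the quotient and $\Delta_n$ for the determinant. With $r=\max(g-n,0)$, define signs by

$$
c_1=1,\qquad c_{n+1}=(-1)^{d_n}\varepsilon_r\varepsilon_g\,c_n .
\tag{4.2}
$$

We show that $c_nR_n=\Delta_n$ by induction on $n$. For $n=1$ both sides are $1$.

Assume the formula for $n$. Since the $\mu_j$ are linearly independent, $\Delta_n$ is not identically zero. By continuity we may therefore fix $u^{(1)},\ldots,u^{(n)}$ with $\Delta_n\neq0$. Let $u$ be their sum, and regard $R_{n+1}$ and $\Delta_{n+1}$ as functions of $v=u^{(n+1)}$. Up to a constant factor, $R_{n+1}$ is

$$
s_{n+1}(u+v)\prod_{i=1}^n s_2(u^{(i)}-v)\Big/s_1(v)^{n+1}.
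$$

Replace $v$ by $v+\ell$ with $\ell\in\Lambda$. By 2.3(2) and (1.3), the numerator and the denominator are both multiplied by $J_\ell(v)^{n+1}$. So $R_{n+1}$ is a meromorphic function on $C$, and by 3.3 it has no pole outside $\infty$.

At $v=0$, Proposition 3.2 and (3.3) give

$$
\begin{aligned}
s_{n+1}(u+v)&=\varepsilon_r\,s_n(u)\,t^r+\cdots,\\
s_2(u^{(i)}-v)&=\varepsilon_{g-1}\,s_1(u^{(i)})(-t)^{g-1}+\cdots=\varepsilon_g\,s_1(u^{(i)})\,t^{g-1}+\cdots,\\
s_1(v)&=\varepsilon_g\,t^g+\cdots .
\end{aligned}
$$

Since $r+n(g-1)-(n+1)g=-d_n$, it follows that

$$
R_{n+1}=\varepsilon_r\varepsilon_g\,R_n\,t^{-d_n}+O(t^{1-d_n}).
$$

Expanding $\Delta_{n+1}$ along its last row and using (4.1), we also have

$$
\Delta_{n+1}=(-1)^{d_n}\Delta_n\,t^{-d_n}+O(t^{1-d_n}).
$$

By (4.2) and the induction hypothesis, $c_{n+1}R_{n+1}-\Delta_{n+1}$ has a pole of order less than $d_n$. It is therefore a linear combination of $\mu_0,\ldots,\mu_{n-1}$. It vanishes at $v=u^{(1)},\ldots,u^{(n)}$, because $s_2(0)=0$ by 2.3(1). As $\Delta_n\ne0$, it is identically zero.

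It remains to solve (4.2). For $n\le g$, the ratio $c_{n+1}/c_n$ is $-1$ raised to the power $\binom g2-\binom{g-n}2=gn-\binom{n+1}2$. So $c_n$ has exponent $g\binom n2-\binom{n+1}3$. This gives (1), because $3\binom{n+1}3=(n+1)\binom n2$. In particular $c_g=(-1)^{\binom g2}$. For $n\ge g$, the ratio has exponent $\binom g2+(n-g)$, and (2) follows. ∎

## 5. The Kiepert Type Formula

For $u\in\widetilde C\setminus\Lambda$ put $\psi_n(u)=\sigma_{\natural^n}(nu)/\sigma_\sharp(u)^{n^2}$, and let $c_n'=(-1)^{n(n-1)/2}c_n$. The confluent form of 4.1 is the following; compare [15, Theorem 8.3].

**Theorem 5.1** (Ônishi). *Let $n\ge1$ and $1\le j\le g$, and let $d/du_j$ denote differentiation along $\widetilde C$. Then, as meromorphic functions on $\widetilde C$,*

$$
c_n'\;1!\,2!\cdots(n-1)!\;\psi_n(u)
=x(u)^{(j-1)n(n-1)/2}\,
\det\Bigl(\frac{d^i\mu_k}{du_j^{\,i}}(u)\Bigr)_{1\le i,k\le n-1}.
$$

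*If $n\le g+1$, then $\psi_n(u)=c'_n\,(2y(u))^{n(n-1)/2}$.*

*Proof.* We have $s_2(0)=0$, and the case $n=0$ of 3.1 says that $(D_zs_2)(0)=1$. Thus $\sigma_\flat(w)=w_1+O(|w|^2)$ near $0\in\mathbf C^g$.

Take $u\in\widetilde C\setminus\Lambda$ with $x(u)\neq0$, so that $u_j$ is a local parameter. As $u^{(i)}$ and $u^{(k)}$ tend to $u$,

$$
\frac{\sigma_\flat(u^{(i)}-u^{(k)})}{u^{(k)}_j-u^{(i)}_j}\longrightarrow-\frac{du_1}{du_j}=-x(u)^{1-j}.
$$

Divide the formula of 4.1 by $\prod_{i<k}(u_j^{(k)}-u_j^{(i)})$, and let all the points tend to $u$. The left side tends to $c_n'\,\psi_n(u)\,x(u)^{(1-j)n(n-1)/2}$. The right side tends to the Wronskian of $\mu_0,\ldots,\mu_{n-1}$ divided by $1!\,2!\cdots(n-1)!$. Since $\mu_0=1$, this Wronskian is the determinant in the statement.

If $n\le g+1$, then $\Delta_n=\prod_{i<k}\bigl(x(u^{(k)})-x(u^{(i)})\bigr)$. Taking $j=1$, the right side then tends to $(dx/du_1)^{n(n-1)/2}=(2y(u))^{n(n-1)/2}$. ∎
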